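\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Constant terms and mock theta multisums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lovejoy and Osburn proved that four families of $q$-hypergeometric multisums are mock theta functions. We give a short proof which treats the four families together and uses neither indefinite theta series nor Appell-Lerch sums. Each multisum is the constant term of a theta quotient on the unit circle, and its modular completion is a Gaussian average of the constant terms on all concentric circles.
\end{abstract}

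\maketitle

\section{Introduction}

Ramanujan gave his mock theta functions as $q$-hypergeometric series, a form which conceals their modular behavior. At the Ramanujan centenary conference, Andrews \cite{An2} showed that most of the fifth order functions are also constant terms of quotients of theta functions, and Hickerson \cite{Hi} used such expressions to prove the mock theta conjectures. Since the thesis of Zwegers \cite{Zw}, the subject has had a precise definition. A $q$-series is a \emph{mock theta function} if, after multiplication by a rational power of $q$, it is the holomorphic part of a weight $1/2$ harmonic weak Maass form whose shadow is a unary theta function \cite{Za}. In this paper we use constant terms to verify this definition directly for the multisums of Lovejoy and Osburn \cite{LO}.

These multisums come from Bailey pairs. Write $(x)_n=(x;q)_n:=\prod_{r=0}^{n-1}(1-xq^r)$. We call $(\alpha_n,\beta_n)_{n\geq 0}$ a Bailey pair if
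\begin{equation} \label{pair}
\beta_n=\sum_{r=0}^n\frac{\alpha_r}{(q)_{n-r}(q)_{n+r+1}}.
\end{equation}
This is the usual notion relative to $q$, with $\alpha_n$ multiplied by $1-q$. We need two standard cases of the Bailey lemma \cite[Ch.~3]{An1}. If $(\alpha_n,\beta_n)$ is a Bailey pair, then so is
\begin{equation} \label{step}
\alpha_n'=q^{\binom{n+1}{2}}\alpha_n,\qquad
\beta_n'=\frac{1}{(-q)_n}\sum_{r=0}^n\frac{q^{\binom{r+1}{2}}(-q)_r}{(q)_{n-r}}\beta_r.
\end{equation}
If $(\alpha_n,\beta_n)$ is a Bailey pair with $\sum|\alpha_n|<\infty$, and $|q^2/bc|<1$, then
\begin{equation} \label{limit}
\sum_{n\geq0}(b)_n(c)_n(q^2/bc)^n\beta_n
=\frac{(q^2/b)_\infty(q^2/c)_\infty}{(q)_\infty(q^2/bc)_\infty}
\sum_{n\geq0}\frac{(b)_n(c)_n(q^2/bc)^n}{(q^2/b)_n(q^2/c)_n}\alpha_n,
\end{equation}
where $b$ and $c$ may tend to infinity.

For $k\geq3$, put $q_r:=q^{2^{k-2-r}}$, and for $\mathbf n=(n_k,\dots,n_1)$ let
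\begin{equation} \label{B}
B_k(\mathbf n;q):=\frac{q^{\binom{n_{k-1}+1}{2}}(-q)_{n_{k-1}}}{(q)_{n_k-n_{k-1}}}
\Biggl(\prod_{r=1}^{k-2}\frac{q_r^{n_r}(-q_r;q_r)_{2n_r}}{(q_r^2;q_r^2)_{n_{r+1}-n_r}}\Biggr)
\frac{(-1)^{n_1}}{(q_0^2;q_0^2)_{n_1}}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{LO}}] \label{main}
Let $k\geq3$. Each of the following sums over $n_k\geq\cdots\geq n_1\geq0$ is a mock theta function:
\begin{align*}
\cR_1^{(k)}(q)&:=\sum q^{\binom{n_k+1}{2}}B_k(\mathbf n;q),\\
\cR_2^{(k)}(q)&:=\sum\frac{q^{n_k^2+n_k}}{(-q)_{n_k}}B_k(\mathbf n;q),\\
\cR_3^{(k)}(q)&:=\sum\frac{(-1)^{n_k}q^{n_k^2+2n_k}(q;q^2)_{n_k}}{(-q^2;q^2)_{n_k}}B_k(\mathbf n;q^2),\\
\cR_4^{(k)}(q)&:=\sum\frac{(-q)^{n_k}(q;q^2)_{n_k}}{(-q)_{n_k}}B_k(\mathbf n;q).
\end{align*}
\end{thm}

The proof in \cite{LO} has three stages. A Bailey pair of Andrews and Hickerson \cite{AH} and a change of base of Bressoud, Ismail and Stanton \cite{BIS} turn the multisums into indefinite theta series. A formula of Hickerson and Mortenson \cite{HM} converts these, in five separate calculations, into Appell-Lerch sums and theta quotients. Finally, Zwegers' theory \cite[Ch.~1]{Zw} supplies the modularity. Mortenson and Zwegers \cite{MZ} have since given a direct proof of a more general conversion formula, and the last two stages could also be replaced by the theory of \cite[Ch.~2]{Zw}, as noted in \cite{LO}.

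We assume none of these results. Apart from the Bailey lemma, we quote only classical facts about theta functions and an identity of Euler. We also obtain the completions explicitly. Let $\cR$ be one of the four series, with parameters as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
\cR&\epsilon&a&\kappa&M&\chi(n)\\ \hline
\cR_1^{(k)}&-1&2&0&2^{k-2}&(-1)^{n+M/2}\\
\cR_2^{(k)}&-1&3&1/6&2^{k-2}&(-1)^n\chi_{12}((4n+2)M+1)\\
\cR_3^{(k)}&1&4&1/4&2^{k-1}&(-1)^n\\
\cR_4^{(k)}&1&1&1/2&2^{k-2}&(-1)^n
\end{array}
\]
Here $\chi_{12}(r)$ is $1$ for $r\equiv\pm1 \pmod{12}$, $-1$ for $r\equiv\pm5\pmod{12}$, and $0$ otherwise. Set
\[
m:=\frac1{4M}+\frac1{2a},\quad \sigma:=\frac{1-2\kappa}{4m},\quad
\delta:=\frac M4-m\sigma^2,\quad \nu_n:=(2n+1)M-\sigma,
\]
and note that $0\leq\sigma<M$. Throughout, $e(x):=e^{2\pi ix}$, $q^x:=e(x\tau)$, $y:=\im\tau>0$, and $\erfc(x):=\frac2{\sqrt\pi}\int_x^\infty e^{-t^2}dt$.

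\begin{thm} \label{explicit}
The function
\begin{equation} \label{H}
H(\tau):=q^\delta\cR(q)-\sum_{n\in\Z}\chi(n)\sgn(\nu_n)\erfc\bigl(2|\nu_n|\sqrt{\pi my}\bigr)q^{-m\nu_n^2}
\end{equation}
is a harmonic weak Maass form of weight $1/2$ with holomorphic part $q^\delta\cR(q)$. Its shadow is the nonzero unary theta function
\begin{equation} \label{shadow}
2\sqrt m\sum_{n\in\Z}\chi(n)\nu_nq^{m\nu_n^2}.
\end{equation}
\end{thm}

This contains Theorem \ref{main}. To prove it, we write $\cR$ as the constant term of a theta quotient and integrate that quotient against a theta function over a torus. The integral is modular by a change of variable, and the residue theorem shows that it equals \eqref{H}.

Both steps have precedents. The use of constant terms goes back to \cite{An2,Hi}. Fourier coefficients of meromorphic Jacobi forms were completed in general, by means of Appell-Lerch sums, by Zwegers \cite[Ch.~3]{Zw} and by Dabholkar, Murthy and Zagier \cite[\S8]{DMZ}. Our integral is the classical inner product of theta functions (see \cite[\S5]{EZ}), with one factor allowed to have poles. Similar torus integrals give completions of mock modular objects in the physics literature, in work of Troost \cite{Tr}, Eguchi and Sugawara \cite{ES}, and Harvey, Murthy and Nazaroglu \cite{HMN}.

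Section 2 contains the classical background. In Section 3 we find the constant term expression, and in Section 4 we prove Theorem \ref{explicit}.

\section{Theta functions and harmonic weak Maass forms}

We use Euler's identity $\sum_{n\geq0}x^n/(q)_n=1/(x)_\infty$ and the triple product identity
\[
j(x,q):=(x)_\infty(q/x)_\infty(q)_\infty=\sum_{n\in\Z}(-x)^nq^{\binom n2}.
\]
The product shows that
\begin{equation} \label{j}
j(q/x,q)=j(x,q),\qquad j(qx,q)=j(1/x,q)=-x^{-1}j(x,q).
\end{equation}

Write $(c,d)$ for the bottom row of $\gamma\in SL_2(\Z)$. For $\gamma\in\Gamma(4)$, let $J(\gamma,\tau)$ be the automorphy factor of $\sum_{n\in\Z}q^{n^2}$, so that $|J(\gamma,\tau)|^2=|c\tau+d|$. We say that $\phi(z;\tau)$ has \emph{weight $h$ and index $m$} if, for all sufficiently divisible $N$,
\begin{align}
\phi(z+\lambda\tau+\mu;\tau)&=e\bigl(-m(\lambda^2\tau+2\lambda z)\bigr)\phi(z;\tau)
&&(\lambda,\mu\in N\Z), \label{ell}\\
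\phi\Bigl(\frac z{c\tau+d};\gamma\tau\Bigr)&=J(\gamma,\tau)^{2h}\,e\Bigl(\frac{mcz^2}{c\tau+d}\Bigr)\phi(z;\tau)
&&(\gamma\in\Gamma(N)). \label{mod}
\end{align}
Weights and indices add under multiplication. With $u^x:=e(xz)$, put
\begin{equation} \label{theta}
\theta^\epsilon_{a,\kappa}(z):=\sum_{n\in\Z}\epsilon^nq^{a(n+\kappa)^2/2}u^{n+\kappa}
=q^{a\kappa^2/2}u^\kappa j(-\epsilon q^{a(\kappa+1/2)}u,q^a).
\end{equation}
In particular, Dedekind's function satisfies $\eta(M\tau)=\theta^{-}_{3M,1/6}(0)$. Our only modular input is Jacobi's transformation law \cite[Ch.~I, \S7]{Mu}, with the variables rescaled and $z$ shifted by a torsion point (see also \cite[\S5]{EZ}).

\begin{prop} \label{jacobi}
For $\epsilon=\pm1$ and rational $a>0$, $\kappa$ and $r$, the function $\theta^\epsilon_{a,\kappa}(rz)$ has weight $1/2$ and index $r^2/(2a)$.
\end{prop}

Following \cite{BF}, a smooth function $H$ on the upper half-plane is a \emph{harmonic weak Maass form of weight $1/2$} if
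\begin{enumerate}
\item[(i)] $H(\gamma\tau)=J(\gamma,\tau)H(\tau)$ for all $\gamma$ in some $\Gamma(N)$ with $4\mid N$;
\item[(ii)] the \emph{shadow} $\xi H:=2i\sqrt y\,\overline{\partial H/\partial\bar\tau}$ is holomorphic (equivalently, the weight $1/2$ Laplacian annihilates $H$);
\item[(iii)] for each $\gamma\in SL_2(\Z)$ there is a $K$ such that $H(\gamma\tau)=O(e^{Ky})$ as $y\to\infty$ in vertical strips.
\end{enumerate}
If such an $H$ has the expansion $\sum_rc^+(r)q^r+\sum_{r>0}c^-(r)\erfc(2\sqrt{\pi ry})q^{-r}$, then the first sum is its \emph{holomorphic part}.

\section{The multisums as constant terms}

For $0<|p|<1$, define
\begin{equation} \label{Phi}
\Phi(u):=(p;p)_\infty(p^2;p^2)_\infty\frac{j(-u,p)}{j(pu,p^2)},
\end{equation}
and let $\Phi(u)=\sum_{n\in\Z}A_nu^{-n}$ be its Laurent expansion on $|u|=1$.

\begin{lem} \label{Alem}
The poles of $\Phi(u)/u$ in $\mathbb C^*$ are simple and lie at $u=p^{2n+1}$, $n\in\Z$, with residues $2(-1)^np^{-n^2}$. Moreover,
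\begin{equation} \label{A}
A_{-n-1}=A_n\qquad\text{and}\qquad p^{-n}A_n+p^nA_{-n}=2.
\end{equation}
\end{lem}

\begin{proof}
The products locate the poles and show that the residue at $u=p$ is
$2(p;p)_\infty^2(-p;p)_\infty^2/(p^2;p^2)_\infty^2=2$. By \eqref{j},
\[
\Phi(1/u)=\Phi(u)/u=-\Phi(p^2u).
\]
The first equality gives $A_{-n-1}=A_n$. The second shows that the residue at $p^{2n+3}$ is $-p^{-2n-1}$ times the residue at $p^{2n+1}$, which determines all the residues. Finally, shrinking the contour in $A_n=\frac1{2\pi i}\oint\Phi(u)u^{n-1}du$ from $|u|=1$ to $|u|=|p|^2$ and using $\Phi(p^2u)=-\Phi(1/u)$, we get $A_n=2p^n-p^{2n}A_{-n}$.
\end{proof}

Keeping $p$, and hence the $A_r$, fixed, we define for any base $q$
\begin{equation} \label{beta}
\beta_n(q):=\sum_{r=0}^n\frac{(-q)^{-r}(1-q^{2r+1})A_r}{(q)_{n-r}(q)_{n+r+1}}.
\end{equation}
The two parts of the next lemma are forms of the Bailey pair from \cite{AH} and the change of base from \cite{BIS}. We prove both.

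\begin{lem} \label{betalem}
We have
\begin{equation} \label{two}
\beta_n(p)=\frac{(-1)^n}{(p^2;p^2)_n}\qquad\text{and}\qquad
\beta_n(q)=\sum_{l=0}^n\frac{q^l(-q)_{2l}}{(q^2;q^2)_{n-l}}\beta_l(q^2).
\end{equation}
\end{lem}

\begin{proof}
Split each term of $\beta_n(p)$ using $1-p^{2r+1}=(1-p^{n+r+1})-p^{2r+1}(1-p^{n-r})$, and replace $r$ by $-r-1$ in the second part. The two relations in \eqref{A} give, in turn,
\[
\beta_n(p)=\sum_{|r|\leq n}\frac{(-p)^{-r}A_r}{(p;p)_{n-r}(p;p)_{n+r}}
=\sum_{|r|\leq n}\frac{(-1)^r}{(p;p)_{n-r}(p;p)_{n+r}}.
\]
By Euler's identity this is $(-1)^n$ times the coefficient of $x^{2n}$ in $1/((x;p)_\infty(-x;p)_\infty)=1/(x^2;p^2)_\infty$. The first formula follows.

The second formula is equivalent to the identity of formal power series
\[
(x;q^2)_\infty\sum_{n\geq0}\beta_n(q)x^n=\sum_{n\geq0}q^n(-q)_{2n}\beta_n(q^2)x^n.
\]
Compare the terms containing $A_r$, cancel $(-x/q)^r/(q)_{2r}$, and put $v=q^{2r+1}$. It then suffices to show that the series
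\[
f(x):=\sum_{n\geq0}\frac{x^n}{(q)_n(vq)_n},\qquad g(x)=\sum_{n\geq0}g_nx^n:=(x;q^2)_\infty f(x)
\]
satisfy
\begin{equation} \label{g}
g_n=\frac{q^n(-v)_{2n}}{(q^2;q^2)_n(v^2q^2;q^2)_n}.
\end{equation}
Comparing coefficients, we have $(1+v)f(qx)=(1-x)f(x)+vf(q^2x)$. Write this at $x$, $qx$ and $q^2x$, eliminate $f(qx)$ and $f(q^3x)$, and multiply by $(q^2x;q^2)_\infty$ to obtain
\[
\bigl(1+v^2+vq(1+q)x\bigr)g(q^2x)=(1-qx)g(x)+v^2(1-q^2x)g(q^4x).
\]
Thus $(1-q^{2n})(1-v^2q^{2n})g_n=q(1+vq^{2n-2})(1+vq^{2n-1})g_{n-1}$. Since $g_0=1$, this is \eqref{g}.
\end{proof}

Now take $\epsilon$, $a$, $\kappa$ and $M$ from the table, and put
\[
T(u):=\sum_{n\in\Z}T_nu^n,\qquad T_n:=\epsilon^nq^{an^2/2+a\kappa n}.
\]

\begin{prop} \label{key}
With $p=q^M$, the series $\cR(q)$ is the constant term on $|u|=1$ of
\[
F(u):=\Phi(u)\,T(u)/T(1).
\]
\end{prop}

\begin{proof}
We first check convergence. Each summand of $\cR$ is $\pm q^l$, with $l\geq n_k$, times a fixed number of $q$-Pochhammer symbols and their reciprocals. Each of these has modulus at most $P:=1/(|q|;|q|)_\infty$. Also $\sum_{\mathbf n}|q|^{n_k}=(1-|q|)^{-k}\leq P^k$ and $\log P=\sum_{r\geq1}r^{-1}(e^{2\pi ry}-1)^{-1}\leq\pi/(12y)$. So $\cR$ converges absolutely and locally uniformly, and for a constant $K$ depending only on $k$,
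\begin{equation} \label{bound}
|\cR(q)|\leq e^{K/y}.
\end{equation}

Take $p=q_0$. Starting from the first formula in \eqref{two}, apply the second in the bases $q_1,\dots,q_{k-2}=q$, and then apply \eqref{step} to the pair \eqref{beta}. This builds \eqref{B} from right to left and gives the Bailey pair
\[
\alpha'_n=(-1)^nq^{\binom n2}(1-q^{2n+1})A_n,\qquad
\beta'_n=\frac1{(-q)_n}\sum_{n=n_k\geq\cdots\geq n_1\geq0}B_k(\mathbf n;q).
\]
The $A_n$ are bounded, so \eqref{limit} applies to this pair. For the first, second and fourth series take $(b,c)=(-q,\infty)$, $(\infty,\infty)$ and $(\sqrt q,-\sqrt q)$. For the third, replace $q$ by $q^2$ throughout and then take $(b,c)=(q,\infty)$. In each case $p=q^M$, and
\begin{align*}
\cR_1^{(k)}(q)&=\frac{(-q)_\infty}{(q)_\infty}\sum_{n\geq0}(-1)^nq^{n^2}(1-q^{2n+1})A_n,\\
\cR_2^{(k)}(q)&=\frac1{(q)_\infty}\sum_{n\geq0}(-1)^nq^{n(3n+1)/2}(1-q^{2n+1})A_n,\\
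\cR_3^{(k)}(q)&=\frac{(q;q^2)_\infty}{(q^2;q^2)_\infty}\sum_{n\geq0}q^{2n^2+n}(1+q^{2n+1})A_n,\\
\cR_4^{(k)}(q)&=\frac{(q;q^2)_\infty}{2(q^2;q^2)_\infty}\sum_{n\geq0}2q^{n(n+1)/2}A_n.
\end{align*}
In every line the prefactor is $1/T(1)$, by the triple product identity, and the summand is $(T_n+T_{-n-1})A_n$. Since $A_{-n-1}=A_n$, we have $\cR=\sum_{n\in\Z}T_nA_n/T(1)$, as claimed.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{explicit}}

The poles of $F$ in $\mathbb C^*$ are simple and lie among the points $q^{w_n}$, where $w_n:=(2n+1)M$. The residues there are monomials in $q$.

\begin{lem} \label{res}
The residue of $F(u)/u$ at $u=q^{w_n}$ is $\rho_n=2\chi(n)q^{-m\nu_n^2-\delta}$.
\end{lem}

\begin{proof}
Write $w=w_n$ and $S(x):=\theta^\epsilon_{a,x}(0)$. Using Lemma \ref{Alem} and completing the square in $T(q^w)$ and $T(1)$, we find that
\begin{equation} \label{ratio}
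\rho_n=2(-1)^n\frac{S(\kappa+w/a)}{S(\kappa)}\,q^{-Mn^2-\kappa w-w^2/(2a)}.
\end{equation}
As $Mn^2=(w-M)^2/(4M)$, the exponent of $q$ is $-mw^2+2m\sigma w-M/4=-m\nu_n^2-\delta$.

Now $S(x+1)=\epsilon S(x)$ and $S(-x)=S(x)$. For the first, third and fourth series, $k\geq3$ gives $a\mid M$, so the ratio in \eqref{ratio} is $\epsilon^{M/a}$. For the second, the same two rules give $S(r/6)=\chi_{12}(r)S(1/6)$ for odd $r$, so the ratio is $\chi_{12}(2w+1)$. In all cases it equals $(-1)^n\chi(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $u=e(z)$ and $E_\lambda(z):=q^{m(\lambda-\sigma)^2}u^{2m(\lambda-\sigma)}$. By \eqref{theta} and \eqref{Phi},
\begin{equation} \label{phi}
\phi(z):=\frac{\eta(M\tau)\,\eta(2M\tau)\,\theta^{+}_{M,-1/2}(z)\,\theta^\epsilon_{a,\kappa}(z)}
{\theta^{-}_{2M,0}(z)\,\theta^\epsilon_{a,\kappa}(0)}
=q^{M/4}u^{\kappa-1/2}F(u)=q^\delta E_0(z)F(u).
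\end{equation}
By Proposition \ref{jacobi}, $\phi$ has weight $1$ and index $\frac1{2M}+\frac1{2a}-\frac1{4M}=m$. Fix $N$ such that $\phi$ satisfies \eqref{ell} and both $2mN$ and $2m\sigma N$ are integers. Then
\[
\Theta(z):=\sum_{\lambda\in N\Z}E_\lambda(z)=\theta^{+}_{2mN^2,\,-\sigma/N}(2mNz)
\]
has weight $1/2$ and index $m$, and a shift of $\lambda$ shows that it satisfies \eqref{ell} with this same $N$. Put $W(z):=e^{-4\pi m(\im z)^2/y}$ and
\begin{equation} \label{I}
I(\tau):=\frac{2\sqrt{my}}N\int_0^N\!\!\int_0^N(\phi\,\overline\Theta\,W)(t\tau+s)\,ds\,dt.
\end{equation}
The integral converges absolutely, since $\phi$ has only simple poles and $1/|z|$ is locally integrable in the plane.

We first show that $I$ satisfies (i). Let $\gamma$ lie in a principal congruence subgroup on which both $\phi$ and $\Theta$ satisfy \eqref{mod}. In the product $\phi\,\overline\Theta\,W$, the change in $W$ cancels the exponential factors in \eqref{ell} and \eqref{mod}. For \eqref{ell} this is immediate, and for \eqref{mod} it is the elementary identity
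\[
\frac1{\im\gamma\tau}\Bigl(\im\frac z{c\tau+d}\Bigr)^2=\frac{(\im z)^2}y-\im\frac{cz^2}{c\tau+d}.
\]
Hence $\sqrt y\,\phi\,\overline\Theta\,W$ is a function on the torus $\mathbb C/N(\Z\tau+\Z)$, and $I(\tau)$ is $2N\sqrt m$ times its mean value. The substitution $(z,\tau)\mapsto(z/(c\tau+d),\gamma\tau)$ carries the torus for $\tau$ linearly onto the torus for $\gamma\tau$, and it multiplies this function by $|c\tau+d|^{-1}J^2\overline J=J$. Therefore $I(\gamma\tau)=J(\gamma,\tau)I(\tau)$.

Next we show that $I=H$. For $\lambda\in N\Z$, equation \eqref{ell} gives
$(\phi\,\overline{E_\lambda}\,W)(z)=(\phi\,\overline{E_0}\,W)(z+\lambda\tau)$, while \eqref{phi} gives
\[
(\phi\,\overline{E_0}\,W)(t\tau+s)=q^\delta F(e(t\tau+s))\,e^{-4\pi my(t-\sigma)^2}.
\]
The series $\sum|E_\lambda|$ is bounded on the domain of integration in \eqref{I}, so we may integrate $\Theta$ term by term. The intervals $[\lambda,\lambda+N]$ fill the real line, and we obtain
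\begin{equation} \label{average}
I(\tau)=q^\delta\int_{-\infty}^\infty C(t)\cdot2\sqrt{my}\,e^{-4\pi my(t-\sigma)^2}dt,
\end{equation}
where $C(t):=\int_0^1F(e(t\tau+s))\,ds$ is the constant term of $F$ on the circle $|u|=|q|^t$. By Proposition \ref{key} and the residue theorem, for $t$ different from the $w_n$,
\[
C(t)=\cR(q)-\sum_{0<w_n<t}\rho_n+\sum_{t<w_n<0}\rho_n.
\]
Since $0\leq\sigma<M$, the numbers $w_n$ and $\nu_n=w_n-\sigma$ have the same sign. The Gaussian in \eqref{average} has total mass $1$, and its tail beyond $w_n$ has mass $\frac12\erfc(2|\nu_n|\sqrt{\pi my})$. Hence
\[
I(\tau)=q^\delta\cR(q)-\frac12\sum_{n\in\Z}\sgn(\nu_n)\erfc\bigl(2|\nu_n|\sqrt{\pi my}\bigr)q^\delta\rho_n,
\]
which is $H(\tau)$ by Lemma \ref{res}. To justify the termwise integration, note that $\erfc(x)\leq e^{-x^2}$ for $x\geq0$, so the series in \eqref{H} is dominated by
\begin{equation} \label{tail}
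\sum_{n\in\Z}e^{-2\pi m\nu_n^2y}=O(1+y^{-1/2}).
\end{equation}
Thus $H$ satisfies (i).

The series in \eqref{H} and its derivatives converge locally uniformly, so $H$ is smooth and
\[
\frac{\partial H}{\partial\bar\tau}=i\sqrt{\frac my}\,\sum_{n\in\Z}\chi(n)\nu_n\overline{q^{m\nu_n^2}}.
\]
This proves (ii), with $\xi H$ equal to \eqref{shadow}. That series is a unary theta function of weight $3/2$, because $\chi$ is periodic and the $\nu_n$ form a rational arithmetic progression. It is also nonzero. For the first three families $0<\sigma<M$, so the $|\nu_n|$ are distinct, and $\chi$ is not identically zero. For the fourth, $\sigma=0$ and the terms $n$ and $-n-1$ are equal.

Finally, \eqref{bound} and \eqref{tail} give $H(\tau)=O(e^{K'(y+1/y)})$ on the whole upper half-plane, for some $K'$. For fixed $\gamma\in SL_2(\Z)$, both $\im\gamma\tau$ and its reciprocal are $O(y)$ as $y\to\infty$ in a vertical strip, and (iii) follows. The holomorphic part of $H$ is $q^\delta\cR(q)$ by \eqref{H}. This proves Theorem \ref{explicit}, and with it Theorem \ref{main}.
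\end{proof}

\section{Concluding Remarks}

The argument shows why these multisums are mock modular rather than mixed mock modular: the ratio of theta constants in \eqref{ratio}, which for general parameters is a modular function, is here $0$ or $\pm1$. The argument does not produce the explicit Appell-Lerch expansions of \cite{LO}, which are used there to prove identities with classical mock theta functions. It does give the shadows with which such identities can be sought. For example, for $\cR_1^{(3)}$ we have $\delta=1/3$, and the shadow is a multiple of $\sum_{n\in\Z}(-1)^n(3n+1)q^{2(3n+1)^2/3}$. This agrees with the identity $\cR_1^{(3)}(q)=\nu(-q)$ of \cite{LO}, where $\nu$ is the third order mock theta function. One may ask whether the further families of mock theta multisums in \cite{Lo} are constant terms of equally simple theta quotients.

\end{document}
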